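\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title[Exclusion processes with conductances]{A short proof of the
  hydrodynamic limit of gradient exclusion processes with
  conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $W$ be a strictly increasing c\`adl\`ag function with periodic
  increments and let $\Phi(\alpha)=\alpha+a\alpha^2$, $a>-1/2$. Franco
  and Landim showed that a gradient exclusion process whose
  conductances are determined by $W$ has the hydrodynamic equation
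  $\partial_t\rho=(d/dx)(d/dW)\Phi(\rho)$. We give a short and
  self-contained proof of their theorem. We compare two independent
  systems, on lattices of different mesh, in the norm defined by the
  Green function of $(d/dx)(d/dW)$, and find that the empirical
  measures form a Cauchy sequence. No tightness argument,
  homogenization result or exponential estimate is needed. The proof
  also yields a rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Exclusion processes in which each bond carries its own conductance
have been examined by several authors \cite{n, fag, jl, fjl}. In
dimension one it is natural to let the resistance of a bond be
proportional to the increment, over that bond, of a strictly
increasing function $W$. Faggionato, Jara and Landim \cite{fjl} took
for $W$ a stable subordinator and obtained a linear equation in the
limit. Franco and Landim \cite{fl} allowed any strictly increasing
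c\`adl\`ag function $W$, made the jump rates depend on the neighboring
sites, and derived the non-linear equation
\begin{equation*}
\partial_t\rho \;=\; \frac{d}{dx}\frac{d}{dW}\,\Phi(\rho)\;.
\end{equation*}
The jumps of $W$, which may be dense, act as permeable membranes. The
homogeneous case $W(u)=u$ goes back to \cite{fhu}.

The proof in \cite{fl} follows the entropy method \cite{gpv, kl}. The
operator $(d/dx)(d/dW)$ is built as a Friedrichs extension, tightness
is obtained through an auxiliary process, the convergence of the
discrete resolvents is imported from \cite{fjl}, and the equation is
closed with the entropy inequality and the Feynman--Kac formula.
Valentim \cite{v} extended the theorem to higher dimensions. Simas and
Valentim \cite{sv1, sv2} simplified the probabilistic part of the
argument and included random environments. To do so they first develop
a theory of $W$-Sobolev spaces and a homogenization theorem, and then
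prove tightness and characterize the limit points.

We present here a proof of the theorem of \cite{fl} in which these
steps are replaced by one differential inequality for a finite Markov
chain. It is one-dimensional, and rests on three observations.

First, the Green function of $(d/dx)(d/dW)$ is explicit, and its
restriction to any lattice is exactly the Green function of the
corresponding discrete operator. Hence there is nothing to homogenize.
One $H_{-1}$ norm serves for all meshes, and the generator acts on its
square by a closed formula.

Second, the total resistance of the torus is finite. For this reason
entropy production bounds the \emph{sum}, over all bonds, of the total
variation distances between the law of the process and its image under
the exchange across the bond. Inside an expectation, a local function
may then be replaced by a function of a block average, and we never
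need more than that.

Third, take two independent systems with block averages $\zeta$,
$\zeta'$. Up to a small error, the expected squared distance between
their empirical measures has time derivative at most
$-2\,\bb E\<\zeta-\zeta',\Phi(\zeta)-\Phi(\zeta')\>$, which is
non-positive. The empirical measures thus form a Cauchy sequence, whose
limit is deterministic because its terms are independent. The same
inequality makes the block averages converge strongly, and this
identifies the non-linear term.

Several of the ingredients are well known. The contraction of
non-linear diffusions in $H_{-1}$ is classical \cite{b}, and is also
behind the uniqueness proof of \cite{fl}. Norms of this type were
applied to microscopic dynamics in \cite{cy, fs, govw}, and Varadhan
\cite{var} used a quadratic functional of the empirical measure in
place of the two-blocks estimate. The entropy production bound comes
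from \cite{gpv}, and our comparison of moments is the one behind the
finite de Finetti theorem \cite{df}. The formula for the Green
function is in \cite[Lemma 3.1]{fl}, test functions adapted to the
conductances are used in \cite{jl, gj}, and interpolation along $W$ in
\cite{sv2}. Rates of convergence for other models can be found in
\cite{dmow, fgw, mmm}. What we have not found in the literature is the
comparison of independent systems of different mesh, which allows
these ingredients to give the whole theorem at once.

\section{Notation and Results}
\label{sec2}

Let $\bb T=[0,1)$ be the torus and $\bb T_N=\{0,\dots,N-1\}$ the
discrete torus, on which sums are taken modulo $N$. We always assume
that $N\ge 16$. Fix $a>-1/2$ and a strictly increasing c\`adl\`ag
function $W:\bb R\to\bb R$ with $W(0)=0$ and $W(u+1)=W(u)+\omega$ for
all $u$, where $\omega=W(1)$. Integrals with respect to $dW$ are over
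$(0,1]$ unless another domain is indicated. For $0\le x\le N-1$ and a
configuration $\eta\in\{0,1\}^{\bb T_N}$, put
\begin{gather*}
J_x=\Big(\frac xN,\frac{x+1}N\Big]\;,\qquad
w_x=W\Big(\frac{x+1}N\Big)-W\Big(\frac xN\Big)\;,\\
c_{x,x+1}(\eta)=1+a\{\eta(x-1)+\eta(x+2)\}\;.
\end{gather*}
The conductance of the bond $\{x,x+1\}$ is $\xi_x=1/(Nw_x)$. If
$\sigma^{x,x+1}\eta$ is the configuration $\eta$ with the values at
$x$ and $x+1$ interchanged, the generator of the model is
\begin{equation*}
(L_Nf)(\eta)\;=\;\sum_{x\in\bb T_N}\xi_x\,c_{x,x+1}(\eta)\,
\{f(\sigma^{x,x+1}\eta)-f(\eta)\}\;.
\end{equation*}
We write $\eta^N_t$ for the Markov chain with generator $N^2L_N$, and
$\bb P_{\mu_N}$ for its law when the initial distribution is $\mu_N$.
This chain performs the exchange $\sigma^{x,x+1}$ at rate
$Nc_{x,x+1}/w_x$, and this rate is not modified by the exchange.

Let $\Phi(\alpha)=\alpha+a\alpha^2$ and $\kappa=\min\{1,1+2a\}>0$.
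Then $c_{x,x+1}\ge\kappa$, and $\Phi'\ge\kappa$ on $[0,1]$. The letter
$C$ stands for finite constants which depend only on $a$ and $\omega$.

The integral of $H$ with respect to a measure $\nu$ on $\bb T$ is
written $\<\nu,H\>$. We identify a function $f$ with the measure
$f(u)\,du$, so that $\<\cdot,\cdot\>$ is also the inner product of
$L^2(\bb T)$, whose norm is $\Vert\cdot\Vert$. The empirical measure is
\begin{equation*}
\pi^N(\eta)\;=\;\frac1N\sum_{x\in\bb T_N}\eta(x)\,\delta_{x/N}\;,
\qquad \pi^N_t\;=\;\pi^N(\eta^N_t)\;.
\end{equation*}
A sequence $\{\mu_N\}$ is \emph{associated} to a profile
$\rho_0:\bb T\to[0,1]$ if, under $\mu_N$, $\<\pi^N,H\>$ converges in
probability to $\<\rho_0,H\>$ for every continuous $H:\bb T\to\bb R$.

\subsection{The operator $\mc L_W$}

Let $L^2_0$ be the space of mean-zero functions in $L^2(\bb T)$. As in
\cite{fl}, $\mc D_W\subset L^2(\bb T)$ consists of the functions
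\begin{equation}
\label{dom}
f(u)\;=\;A+\int_{(0,u]}\Big\{B+\int_0^y\mf f(z)\,dz\Big\}\,dW(y)\;,
\end{equation}
where $\mf f\in L^2_0$, $A\in\bb R$, and $B$ is the constant for which
the integral vanishes at $u=1$. One sets $\mc L_Wf=\mf f$. The
following result is \cite[Theorem 2.1]{fl}. We reprove it in Section
\ref{sec3}.

\begin{theorem}
\label{t1}
The operator $\mc L_W$ is well defined. There exist an orthonormal
basis $\{f_n:n\ge0\}$ of $L^2(\bb T)$, with $f_0=1$, and numbers
$0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ tending to infinity, such
that
\begin{equation*}
\mc D_W=\Big\{f:\sum_n\lambda_n^2\<f,f_n\>^2<\infty\Big\}\;,\qquad
\mc L_Wf=-\sum_n\lambda_n\<f,f_n\>f_n\;.
\end{equation*}
In particular, $\mc L_W$ is densely defined, self-adjoint,
non-positive and dissipative, and for $\lambda>0$ the resolvent
$G_\lambda=(\lambda-\mc L_W)^{-1}$ is a bounded operator with range
$\mc D_W$.
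\end{theorem}

\subsection{The hydrodynamic equation}

Following \cite{fl}, we call a measurable function
$\rho:\bb R_+\times\bb T\to[0,1]$ a \emph{weak solution} of
\begin{equation}
\label{pde}
\partial_t\rho\;=\;\mc L_W\Phi(\rho)\;,\qquad \rho(0,\cdot)\;=\;\rho_0\;,
\end{equation}
if, writing $\rho_t=\rho(t,\cdot)$, the identity
\begin{equation}
\label{weak}
\<\rho_t,G\>-\<\rho_0,G\>\;=\;\int_0^t\<\Phi(\rho_s),\mc L_WG\>\,ds
\qquad\text{for all } t\ge 0
\end{equation}
holds whenever $G=G_\lambda H$ with $\lambda>0$ and $H\in C^1(\bb T)$.
The operators $G_\lambda$ and $\mc L_WG_\lambda$ are bounded and
$C^1(\bb T)$ is dense in $L^2(\bb T)$. It is therefore equivalent to
require \eqref{weak} for all $G$ in $\mc D_W$.

\begin{theorem}
\label{t2}
Let $\rho_0:\bb T\to[0,1]$ be measurable and let $\{\mu_N\}$ be
associated to $\rho_0$. Equation \eqref{pde} has a unique weak
solution $\rho$, and
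\begin{equation*}
\lim_{N\to\infty}\bb P_{\mu_N}\Big[\,\big|\<\pi^N_t,H\>-\<\rho_t,H\>\big|
>\delta\,\Big]\;=\;0
\end{equation*}
for all $t\ge0$, $\delta>0$ and all continuous $H:\bb T\to\bb R$.
\end{theorem}

This is \cite[Theorem 2.2]{fl}, where $\rho_0$ is taken to be
continuous. Subsection \ref{ss44} and Section \ref{sec5} play no role
in its proof. They show that the same estimates give a rate,
convergence locally uniformly in time, and finiteness of the energy.

\section{The operator $\mc L_W$}
\label{sec3}

This section introduces the Green function and the norm attached to
it. For $u$, $v$ in $[0,1]$ and $y$ in $(0,1]$, let
\begin{equation*}
\chi_u(y)=\mb 1\{y\le u\}-\frac{W(u)}\omega\;,\qquad
g(u,v)=\int\chi_u\,\chi_v\,dW=W(u\wedge v)-\frac{W(u)W(v)}\omega\;.
\end{equation*}
Note that $\int\chi_u\,dW=0$ and that $\chi_0=\chi_1=0$. For a finite
signed measure $\nu$ on $\bb T$, let
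$F_\nu(y)=\int\chi_u(y)\,\nu(du)$. This is the function
$y\mapsto\nu([y,1))$ minus its average with respect to $dW$. Define
\begin{gather}
\label{K}
(K\nu)(u)\;=\;\int g(u,v)\,\nu(dv)\;=\;\int_{(0,u]}F_\nu\,dW\;,\\
\label{norm}
\Vert\nu\Vert_{-1}^2\;=\;\<\nu,K\nu\>\;=\;\int F_\nu^2\,dW
\;\le\;\int\nu([y,1))^2\,dW(y)\;.
\end{gather}

\begin{proof}[Proof of Theorem \ref{t1}]
For $f$ in $L^2_0$ we have $F_f(y)=B-\int_0^yf(z)\,dz$, with $B$
determined by $\int F_f\,dW=0$. Comparing \eqref{dom} with \eqref{K},
\begin{equation}
\label{inv}
\mc D_W=\{A+Kf:A\in\bb R,\ f\in L^2_0\}\;,\qquad \mc L_W(A+Kf)=-f\;.
\end{equation}
If $f\in L^2_0$ and $\<f,Kf\>=0$, then $F_f$ vanishes $dW$-almost
everywhere. As $F_f$ is continuous and $W$ is strictly increasing,
$F_f$ vanishes identically and $f=0$. Thus $Kf$ is not constant unless
$f=0$, and $\mc L_W$ is well defined.

Let $P$ be the orthogonal projection onto $L^2_0$. The operator $PK$
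on $L^2_0$ is symmetric, strictly positive by the above, and compact
because $g$ is bounded. By the spectral theorem it has an orthonormal
basis of eigenvectors $\{f_n:n\ge1\}$, with eigenvalues
$1/\lambda_n\downarrow0$. By \eqref{inv}, $\mc L_W$ vanishes on the
constants and equals $-(PK)^{-1}$ on $\mc D_W\cap L^2_0$. This is the
stated representation.
\end{proof}

We measure the difference $\nu$ of two measures by
\begin{equation*}
D(\nu)\;=\;\Vert\nu\Vert_{-1}^2+|\nu(\bb T)|\;.
\end{equation*}
The next lemma relates $D$ to weak convergence.

\begin{lemma}
\label{l1}
Let $\pi_n$, $\pi_n'$ be random positive measures on $\bb T$ of mass
at most one, and let $\gamma:\bb T\to[0,1]$ be measurable.
\begin{itemize}
\item[(a)] If $\bb E\,D(\pi_n-\pi'_n)\to0$, then
  $\bb E\,|\<\pi_n-\pi_n',H\>|\to0$ for all continuous $H$.
\item[(b)] If $\<\pi_n,H\>\to\<\gamma,H\>$ in probability for all
  continuous $H$, then this convergence holds in mean square for all
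  $H$ of bounded variation, and $\bb E\,D(\pi_n-\gamma)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $m\ge1$. Let $F$ be constant on each interval
$(j/m,(j+1)/m]$, with $dW$-integral $H((j+1)/m)-H(j/m)$ over it, and
let
\begin{equation}
\label{interp}
G(u)\;=\;H(0)+\int_{(0,u]}F\,dW\;.
\end{equation}
The function $G$ agrees with $H$ at the points $j/m$ and is monotone
between them, so $\Vert G-H\Vert_\infty\to0$ as $m\to\infty$. Since
$\int F\,dW=0$, we have $\<\nu,G\>=H(0)\nu(\bb T)+\int F_\nu F\,dW$.
By the Schwarz inequality, the assertion holds for $G$, and hence for
$H$.

(b) A function of bounded variation lies between two continuous
functions whose integrals are arbitrarily close. As $\pi_n$ is
positive and of mass at most one, the first assertion follows. For the
second, apply the first to the indicators of the intervals $[y,1)$ and
use \eqref{norm} and dominated convergence.
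\end{proof}

\subsection{The Green function on the lattice}

Consider the local functions
\begin{align*}
h_x&\;=\;\eta(x)+a\{\eta(x-1)\eta(x)+\eta(x)\eta(x+1)-\eta(x-1)\eta(x+1)\}\;,\\
k_x&\;=\;\tfrac12\,\{\eta(x-1)+\eta(x+1)\}\,h_x\;.
\end{align*}
Expanding both sides, one checks the gradient condition
\begin{equation}
\label{grad}
c_{x,x+1}(\eta)\,\{\eta(x)-\eta(x+1)\}\;=\;h_x-h_{x+1}\;.
\end{equation}
We extend $x/N\mapsto h_x$ to $[0,1]$ by interpolating along $W$:
\begin{equation}
\label{hhat}
\hat h(u)\;=\;h_0+\int_{(0,u]}\ \sum_{x\in\bb T_N}
\frac{h_{x+1}-h_x}{w_x}\,\mb 1_{J_x}\,dW\;.
\end{equation}
Thus $\hat h(x/N)=h_x$. For $x/N\le u\le(x+1)/N$, $\hat h(u)$ is a
convex combination of $h_x$ and $h_{x+1}$, whose weights are monotone
in $u$ and do not depend on $\eta$.

\begin{lemma}
\label{l2}
For every fixed finite signed measure $\nu$ on $\bb T$,
\begin{align}
\label{lin}
N^2L_N\<\pi^N,K\nu\>&\;=\;h_0\,\nu(\bb T)-\<\nu,\hat h\>\;,\\
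\label{quad}
N^2L_N\Vert\pi^N-\nu\Vert_{-1}^2&\;\le\;2h_0\,(\pi^N-\nu)(\bb T)
+2\<\nu,\hat h\>-\frac2N\sum_{x\in\bb T_N}k_x\;.
\end{align}
\end{lemma}

\begin{proof}
The exchange $\sigma^{x,x+1}$ has rate $r_x=Nc_{x,x+1}/w_x$ and adds
to $\pi^N$ the measure
$\Delta_x=N^{-1}\{\eta(x)-\eta(x+1)\}(\delta_{(x+1)/N}-\delta_{x/N})$,
for which
\begin{equation*}
F_{\Delta_x}\;=\;N^{-1}\{\eta(x)-\eta(x+1)\}\,(\mb 1_{J_x}-w_x/\omega)\;.
\end{equation*}
By \eqref{grad}, and since $\sum_x(h_x-h_{x+1})=0$, we have
$\sum_xr_xF_{\Delta_x}=\sum_xw_x^{-1}(h_x-h_{x+1})\mb 1_{J_x}$. In
view of \eqref{K} and \eqref{hhat}, this means that
\begin{equation}
\label{drift}
\sum_xr_x\,K\Delta_x\;=\;h_0-\hat h\;.
\end{equation}
As $\<\Delta_x,K\nu\>=\<\nu,K\Delta_x\>$, identity \eqref{lin} follows.

The left hand side of \eqref{quad} equals
$\sum_xr_x\{2\<\pi^N-\nu,K\Delta_x\>+\Vert\Delta_x\Vert_{-1}^2\}$. By
\eqref{drift}, the first term contributes
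$2\<\pi^N-\nu,h_0-\hat h\>$. For the second, use
$\int(\mb 1_{J_x}-w_x/\omega)^2dW\le w_x$, then \eqref{grad}, and sum
by parts:
\begin{equation*}
\sum_xr_x\Vert\Delta_x\Vert_{-1}^2\;\le\;
\frac1N\sum_x\{\eta(x)-\eta(x+1)\}(h_x-h_{x+1})
\;=\;2\<\pi^N,\hat h\>-\frac2N\sum_xk_x\;.
\end{equation*}
In the sum of the two contributions $\<\pi^N,\hat h\>$ cancels, and
\eqref{quad} remains.
\end{proof}

\section{Scaling limit}
\label{sec4}

Let $\rho_0$ and $\{\mu_N\}$ be as in Theorem \ref{t2}. We realize the
processes $\eta^N$, $N\ge16$, on one probability space, in such a way
that they are \emph{independent} and $\eta^N$ has law $\bb P_{\mu_N}$.
Probability and expectation on this space are written $\bb P$ and
$\bb E$.

\begin{proposition}
\label{p1}
There exists a weak solution $\rho$ of \eqref{pde} such that
$\<\pi^N_t,H\>$ converges to $\<\rho_t,H\>$ in $L^1(\bb P)$ for all
$t\ge0$ and all continuous $H$.
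\end{proposition}

\begin{proof}[Proof of Theorem \ref{t2}]
Existence and convergence are given by Proposition \ref{p1}, and
uniqueness by Lemma \ref{l6}.
\end{proof}

The proposition is proved in two steps. Subsection \ref{ss41} bounds
the distance between two of the systems, and Subsection \ref{ss42}
constructs and identifies the limit.

\subsection{A Cauchy estimate}
\label{ss41}

Let $\ell=\lceil\sqrt N\rceil\ge4$ and
$\Lambda_x=\{x-1,\dots,x+\ell-2\}$. For $u$ in $\bb T$ and
$x=\lfloor Nu\rfloor$, define the block average
\begin{equation*}
\zeta^N_s(u)\;=\;\frac1\ell\sum_{y\in\Lambda_x}\eta^N_s(y)\;.
\end{equation*}
Write $\hat h^N_s$ for the function \eqref{hhat} built from
$\eta^N_s$. The proof of the following replacement lemma is postponed
to Subsection \ref{ss43}.

\begin{lemma}
\label{l3}
There exist functions $\beta^N\ge0$, with
$\int_0^\infty\beta^N(s)^2\,ds\le C$, such that for every $s\ge0$:
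\begin{itemize}
\item[(a)] the total variation of $u\mapsto\bb E[\hat h^N_s(u)]$ on
  $[0,1]$ is at most $C\beta^N(s)$;
\item[(b)] each of the three functions of $u$
\begin{gather*}
\bb E\big[\eta^N_s(\lfloor Nu\rfloor)-\zeta^N_s(u)\big]\;,\qquad
\bb E\big[\hat h^N_s(u)-\Phi(\zeta^N_s(u))\big]\;,\\
\bb E\big[k_{\lfloor Nu\rfloor}(\eta^N_s)
-\zeta^N_s(u)\,\Phi(\zeta^N_s(u))\big]
\end{gather*}
has $L^1(\bb T)$ norm at most $CN^{-1/2}\{1+\beta^N(s)\}$.
\end{itemize}
\end{lemma}

\begin{lemma}
\label{l4}
For all $N\neq M$ and $t\ge0$,
\begin{multline*}
\bb E\,D(\pi^N_t-\pi^M_t)
+2\kappa\int_0^t\bb E\,\Vert\zeta^N_s-\zeta^M_s\Vert^2\,ds\\
\le\;C(1+t)\Big\{\bb E\,D(\pi^N_0-\pi^M_0)+N^{-1/2}+M^{-1/2}\Big\}\;.
\end{multline*}
\end{lemma}

\begin{proof}
The pair $(\eta^N,\eta^M)$ is a finite Markov chain with generator
$N^2L_N+M^2L_M$, and the difference of masses
$m=(\pi^N_s-\pi^M_s)(\bb T)$ does not depend on $s$. Apply
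\eqref{quad} to each component, taking for $\nu$ the empirical measure
of the other one. This gives
\begin{equation}
\label{ode}
\frac d{ds}\,\bb E\,\Vert\pi^N_s-\pi^M_s\Vert_{-1}^2
\;\le\;C\,\bb E|m|+2R_{N,M}+2R_{M,N}\;,
\end{equation}
where
\begin{equation*}
R_{N,M}\;=\;\bb E\<\pi^M_s,\hat h^N_s\>
-\frac1N\sum_{x\in\bb T_N}\bb E[k_x(\eta^N_s)]\;.
\end{equation*}

Write $X\approx Y$ if
$|X-Y|\le C(N^{-1/2}+M^{-1/2})\{1+\beta^N(s)+\beta^M(s)\}$, and let
$\phi(u)=\bb E[\hat h^N_s(u)]$. Then
\begin{align*}
\bb E\<\pi^M_s,\hat h^N_s\>
&\;=\;\frac1M\sum_{y\in\bb T_M}\bb E[\eta^M_s(y)]\,\phi(y/M)
\;\approx\;\int_{\bb T}\bb E[\eta^M_s(\lfloor Mu\rfloor)]\,\phi(u)\,du\\
&\;\approx\;\int_{\bb T}\bb E[\zeta^M_s(u)]\,\bb E[\Phi(\zeta^N_s(u))]\,du
\;=\;\bb E\<\zeta^M_s,\Phi(\zeta^N_s)\>\;.
\end{align*}
Both equalities hold by independence. The error in the first
approximation is at most $1/M$ times the total variation of $\phi$,
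which is bounded in Lemma \ref{l3} (a). The second approximation is
Lemma \ref{l3} (b), all factors being bounded. By the same lemma,
$N^{-1}\sum_x\bb E[k_x(\eta^N_s)]\approx
\bb E\<\zeta^N_s,\Phi(\zeta^N_s)\>$. Therefore
\begin{equation*}
R_{N,M}+R_{M,N}\;\approx\;
-\,\bb E\<\zeta^N_s-\zeta^M_s,\Phi(\zeta^N_s)-\Phi(\zeta^M_s)\>
\;\le\;-\kappa\,\bb E\,\Vert\zeta^N_s-\zeta^M_s\Vert^2\;.
\end{equation*}
Insert this in \eqref{ode}, integrate in time using
$\int_0^t\beta^N(s)\,ds\le C\sqrt t$, and add $\bb E|m|$ to both
sides.
\end{proof}

\subsection{Identification of the limit}
\label{ss42}

\begin{proof}[Proof of Proposition \ref{p1}]
By Lemma \ref{l1} (b), $\bb E\,D(\pi^N_0-\rho_0)\to0$. The right hand
side in Lemma \ref{l4} thus vanishes as $N,M\to\infty$.

\smallskip
\emph{The empirical measures converge.} Fix $t\ge0$ and a continuous
function $H$. By Lemmas \ref{l4} and \ref{l1} (a), the sequence
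$\<\pi^N_t,H\>$ is Cauchy in $L^1(\bb P)$. Its terms are independent,
so its limit is a constant by the zero--one law. This constant is
linear in $H$, and lies between $0$ and $\int H\,du$ if $H\ge0$. By
the Riesz representation theorem it equals $\<\rho_t,H\>$ for some
function $\rho_t:\bb T\to[0,1]$, which for $t=0$ is the given profile.
The map $t\mapsto\<\rho_t,H\>=\lim_N\bb E\<\pi^N_t,H\>$ is measurable,
so $\rho(t,u)=\limsup_nn\int_u^{u+1/n}\rho_t(v)\,dv$ is a jointly
measurable version.

\smallskip
\emph{The non-linear term converges.} Fix $T>0$. By Lemma \ref{l4},
$\zeta^N$ converges in $L^2(\bb P\otimes ds\otimes du)$ on the time
interval $[0,T]$. For continuous $H$, the difference
$|\<\zeta^N_s,H\>-\<\pi^N_s,H\>|$ is bounded by the modulus of
continuity of $H$ at distance $\ell/N$. Letting $H$ run over a
countable dense set, we see that the limit of $\zeta^N$ is $\rho$. As
$\Phi$ is Lipschitz on $[0,1]$, Lemma \ref{l3} (b) shows that
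$\bb E[\hat h^N]\to\Phi(\rho)$ in $L^1([0,T]\times\bb T)$. These
functions being uniformly bounded,
\begin{equation}
\label{conv}
\bb E[\hat h^N]\;\longrightarrow\;\Phi(\rho)
\qquad\text{in } L^2([0,T]\times\bb T)\;.
\end{equation}

\smallskip
\emph{The limit is a weak solution.} For $f$ in $L^2_0$, identity
\eqref{lin} gives
\begin{equation*}
\bb E\<\pi^N_t,Kf\>-\bb E\<\pi^N_0,Kf\>
\;=\;-\int_0^t\<f,\bb E[\hat h^N_s]\>\,ds\;.
\end{equation*}
By \eqref{K}, $Kf$ has bounded variation. We may therefore let
$N\to\infty$, by Lemma \ref{l1} (b) on the left and by \eqref{conv} on
the right. Since $\mc L_WKf=-f$, we obtain \eqref{weak} for $G=Kf$.
For constant $G$, \eqref{weak} is the conservation of mass. By
\eqref{inv}, it holds for all $G$ in $\mc D_W$.
\end{proof}

\subsection{Replacement lemma}
\label{ss43}

Fix $N$, let $p_s$ be the law of $\eta^N_s$, and define
\begin{equation*}
\beta_x(s)\;=\;\sum_\eta\big|p_s(\sigma^{x,x+1}\eta)-p_s(\eta)\big|\;,
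\qquad \beta^N(s)\;=\;\sum_{x\in\bb T_N}\beta_x(s)\;.
\end{equation*}
Changing variables, for every function $\varphi$ of the configuration,
\begin{equation}
\label{swap}
\big|\,\bb E[\varphi(\sigma^{x,x+1}\eta^N_s)-\varphi(\eta^N_s)]\,\big|
\;\le\;\Vert\varphi\Vert_\infty\,\beta_x(s)\;.
\end{equation}

\begin{lemma}
\label{l5}
We have
$\displaystyle\int_0^\infty\sum_{x\in\bb T_N}\frac{\beta_x(s)^2}{w_x}\,ds
\le\frac{4\log2}\kappa$.
\end{lemma}

\begin{proof}
The entropy $S(s)=-\sum_\eta p_s(\eta)\log p_s(\eta)$ is continuous
and takes values in $[0,N\log2]$. On the configurations with a given
number of particles, $p_s$ is either zero for all $s$ or positive for
all $s>0$, and we discard those of the first kind. Abbreviate
$p=p_s(\eta)$ and $q=p_s(\sigma^{x,x+1}\eta)$. Since the jump rates
are symmetric, for $s>0$,
\begin{equation*}
S'(s)\;=\;\frac12\sum_x\frac N{w_x}\sum_\eta c_{x,x+1}(\eta)\,
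(q-p)(\log q-\log p)\;.
\end{equation*}
Now $(q-p)(\log q-\log p)\ge(q-p)^2/(q+p)$, and
$\beta_x^2\le2\sum_\eta(q-p)^2/(q+p)$ by the Schwarz inequality. Hence
$S'(s)\ge(\kappa N/4)\sum_x\beta_x(s)^2/w_x$. Integrate in time.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l3}]
Since $\sum_xw_x=\omega$, the Schwarz inequality gives
$(\beta^N)^2\le\omega\sum_x\beta_x^2/w_x$. By Lemma \ref{l5},
$\int_0^\infty\beta^N(s)^2\,ds\le C$. In what follows we fix $s$ and
omit $s$ and $N$ from the notation.

By \eqref{grad}, $h_x-h_{x+1}=\varphi-\varphi\circ\sigma^{x,x+1}$ for
$\varphi(\eta)=c_{x,x+1}(\eta)\,\eta(x)$. Thus, by \eqref{swap},
\begin{equation}
\label{incr}
\big|\,\bb E[h_{x+1}-h_x]\,\big|\;\le\;C\beta_x\;.
\end{equation}
Summing over $x$ proves (a).

To prove (b), fix $u$, let $x=\lfloor Nu\rfloor$, and put
$\eta_A=\prod_{y\in A}\eta(y)$. Let $A\subset\Lambda_x$ have $j\le3$
elements. Moving these to the left one at a time, the leftmost first,
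we turn $A$ into the set of the first $j$ sites of $\Lambda_x$ by
exchanges which use each bond of $\Lambda_x$ at most $j$ times. By
\eqref{swap}, it follows that
$|\bb E[\eta_A]-\bb E[\eta_{A'}]|\le6\sum_{y\in\Lambda_x}\beta_y$ for
any two subsets $A$, $A'$ of $\Lambda_x$ with $j$ elements. On the
other hand, $\zeta(u)^j$ is the average of
$\eta(y_1)\cdots\eta(y_j)$ over $\Lambda_x^j$, and the proportion of
$j$-tuples with a repeated site is at most $3/\ell$. Therefore
\begin{equation}
\label{mom}
\big|\,\bb E[\eta_A]-\bb E[\zeta(u)^{|A|}]\,\big|\;\le\;6\,\varepsilon(u)\;,
\qquad\text{where}\quad
\varepsilon(u)=\frac1\ell+\sum_{y\in\Lambda_x}\beta_y\;.
\end{equation}

The functions $\eta(x)$, $h_x$, $h_{x+1}$ and $k_x$ are linear
combinations of such monomials. For instance,
\begin{equation*}
\eta(x+1)\,h_x\;=\;\eta_{\{x,x+1\}}
+a\big(\eta_{\{x-1,x,x+1\}}+\eta_{\{x,x+1\}}-\eta_{\{x-1,x+1\}}\big)\;,
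\end{equation*}
and symmetrically for $\eta(x-1)h_x$. Substituting $\zeta^{|A|}$ for
$\eta_A$ turns them into $\zeta$, $\Phi(\zeta)$, $\Phi(\zeta)$ and
$\zeta\Phi(\zeta)$, respectively. As $\hat h(u)$ is a deterministic
convex combination of $h_x$ and $h_{x+1}$, \eqref{mom} bounds the
three functions in (b) by $C\varepsilon(u)$. Finally,
\begin{equation*}
\int_{\bb T}\varepsilon(u)\,du\;=\;\frac1\ell+\frac\ell N\,\beta^N
\;\le\;2N^{-1/2}(1+\beta^N)\;. \qedhere
\end{equation*}
\end{proof}

\subsection{Two complements}
\label{ss44}

By Proposition \ref{p1} and Lemma \ref{l1} (b),
$\bb E\,D(\pi^M_s-\rho_s)\to0$ for each $s$. Letting $M\to\infty$ in
Lemma \ref{l4}, we get the quantitative bound
\begin{equation*}
\bb E\,D(\pi^N_t-\rho_t)\;\le\;C(1+t)
\Big\{\bb E\,D(\pi^N_0-\rho_0)+N^{-1/2}\Big\}\;.
\end{equation*}
If $\mu_N$ is the product measure whose mean at site $x$ is the
average of $\rho_0$ over $J_x$, then by \eqref{norm} the right hand
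side is at most $C(1+t)N^{-1/2}$.

The convergence in Theorem \ref{t2} is also uniform on bounded time
intervals, as in \cite[Proposition 4.1]{fl}. It is enough to check
this for the functions $G$ of \eqref{interp}. A step function $F$ with
$\int F\,dW=0$ is a linear combination of functions $\chi_v$, so
$G=H(0)+K\nu$ for a finite combination $\nu$ of Dirac masses. By
\eqref{lin}, $\<\pi^N_t,G\>$ is then the sum of a process with
Lipschitz constant independent of $N$ and of a martingale starting at
zero. The predictable quadratic variation of the latter grows at rate
$\sum_xr_x\<\Delta_x,G\>^2\le CN^{-1}\int F^2\,dW$. By Doob's
inequality, convergence at each fixed time implies that
$\sup_{t\le T}|\<\pi^N_t-\rho_t,G\>|\to0$ in probability.

\section{Energy estimate}
\label{sec5}

Lemma \ref{l5} also contains the energy estimate
\cite[Proposition 5.1]{fl}.

\begin{proposition}
\label{p2}
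Let $\rho$ be the solution in Theorem \ref{t2}. There exists a
function $\Psi$, with $\int_0^\infty ds\int\Psi^2\,dW\le C$, such that
\begin{equation*}
\int_0^T\<\partial_uH_s,\Phi(\rho_s)\>\,ds
\;=\;-\int_0^Tds\int H_s\,\Psi_s\,dW
\end{equation*}
for all $T>0$ and all $H$ in $C^{0,1}([0,T]\times\bb T)$.
\end{proposition}

\begin{proof}
Let $\Psi^N_s=w_x^{-1}\,\bb E[(h_{x+1}-h_x)(\eta^N_s)]$ on $J_x$. By
\eqref{hhat} and an integration by parts, the identity holds with
$\bb E[\hat h^N]$ and $\Psi^N$ in place of $\Phi(\rho)$ and $\Psi$. By
\eqref{incr} and Lemma \ref{l5},
$\int_0^\infty ds\int(\Psi^N)^2\,dW\le C$. Take for $\Psi$ a weak
limit point of $\Psi^N$ in $L^2(ds\otimes dW)$ and use \eqref{conv}.
\end{proof}

\section{Uniqueness of weak solutions of \eqref{pde}}
\label{sec6}

We conclude with the classical $H_{-1}$ argument, written in the basis
of Theorem \ref{t1}. It applies to any bounded non-decreasing function
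$\Phi$.

\begin{lemma}
\label{l6}
If $\rho^1$, $\rho^2$ are weak solutions of \eqref{pde} with the same
initial profile, then $\rho^1_t=\rho^2_t$ almost everywhere, for every
$t\ge0$.
\end{lemma}

\begin{proof}
Let $\theta_t=\rho^1_t-\rho^2_t$ and
$\psi_t=\Phi(\rho^1_t)-\Phi(\rho^2_t)$. Taking $G=f_n$ in
\eqref{weak}, we get
$\<\theta_t,f_n\>=-\lambda_n\int_0^t\<\psi_s,f_n\>\,ds$. Hence
$\<\theta_t,f_0\>=0$ for all $t$ and, for $n\ge1$,
\begin{equation*}
\lambda_n^{-1}\<\theta_t,f_n\>^2
\;=\;-2\int_0^t\<\theta_s,f_n\>\<\psi_s,f_n\>\,ds\;.
\end{equation*}
Since $\sum_n|\<\theta_s,f_n\>\<\psi_s,f_n\>|\le
\Vert\theta_s\Vert\,\Vert\psi_s\Vert$ is bounded, we may sum over $n$
under the integral:
\begin{equation*}
\sum_{n\ge1}\lambda_n^{-1}\<\theta_t,f_n\>^2
\;=\;-2\int_0^t\<\theta_s,\psi_s\>\,ds\;\le\;0\;,
\end{equation*}
because $\Phi$ is non-decreasing. All coefficients of $\theta_t$
therefore vanish.
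\end{proof}

\begin{thebibliography}{99}

\bibitem{b} H.\ Brezis, {\em Monotonicity methods in Hilbert spaces
    and some applications to nonlinear partial differential
    equations}. In: Contributions to Nonlinear Functional Analysis,
  101--156. Academic Press, New York, 1971.

\bibitem{cy} C.-C.\ Chang, H.-T.\ Yau, {\em Fluctuations of one
    dimensional Ginzburg--Landau models in nonequilibrium}. Comm.
  Math. Phys. {\bf 145}, 209--234 (1992).

\bibitem{df} P.\ Diaconis, D.\ Freedman, {\em Finite exchangeable
    sequences}. Ann. Probab. {\bf 8}, 745--764 (1980).

\bibitem{dmow} D.\ Dizdar, G.\ Menz, F.\ Otto, T.\ Wu, {\em The
    quantitative hydrodynamic limit of the Kawasaki dynamics}.
  arXiv:1807.09850.

\bibitem{fag} A.\ Faggionato, {\em Bulk diffusion of 1D exclusion
    process with bond disorder}. Markov Process. Related Fields
  {\bf 13}, 519--542 (2007).

\bibitem{fjl} A.\ Faggionato, M.\ Jara, C.\ Landim, {\em Hydrodynamic
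    behavior of 1D subdiffusive exclusion processes with random
    conductances}. Probab. Theory Related Fields {\bf 144}, 633--667
  (2009).

\bibitem{fl} T.\ Franco, C.\ Landim, {\em Hydrodynamic limit of
    gradient exclusion processes with conductances}. Arch. Ration.
  Mech. Anal. {\bf 195}, 409--439 (2010). Statements are numbered as
  in arXiv:0806.3211.

\bibitem{fgw} T.\ Funaki, C.\ Gu, H.\ Wang, {\em Quantitative
    homogenization and hydrodynamic limit of non-gradient exclusion
    process}. arXiv:2404.12234.

\bibitem{fhu} T.\ Funaki, K.\ Handa, K.\ Uchiyama, {\em Hydrodynamic
    limit of one-dimensional exclusion processes with speed change}.
  Ann. Probab. {\bf 19}, 245--265 (1991).

\bibitem{fs} T.\ Funaki, H.\ Spohn, {\em Motion by mean curvature from
    the Ginzburg--Landau $\nabla\phi$ interface model}. Comm. Math.
  Phys. {\bf 185}, 1--36 (1997).

\bibitem{gj} P.\ Gon\c calves, M.\ Jara, {\em Scaling limits for
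    gradient systems in random environment}. J. Stat. Phys.
  {\bf 131}, 691--716 (2008).

\bibitem{govw} N.\ Grunewald, F.\ Otto, C.\ Villani, M.\ G.\
  Westdickenberg, {\em A two-scale approach to logarithmic Sobolev
    inequalities and the hydrodynamic limit}. Ann. Inst. H.
  Poincar\'e Probab. Stat. {\bf 45}, 302--351 (2009).

\bibitem{gpv} M.\ Z.\ Guo, G.\ C.\ Papanicolaou, S.\ R.\ S.\ Varadhan,
  {\em Nonlinear diffusion limit for a system with nearest neighbor
    interactions}. Comm. Math. Phys. {\bf 118}, 31--59 (1988).

\bibitem{jl} M.\ Jara, C.\ Landim, {\em Quenched nonequilibrium
    central limit theorem for a tagged particle in the exclusion
    process with bond disorder}. Ann. Inst. H. Poincar\'e Probab.
  Stat. {\bf 44}, 341--361 (2008).

\bibitem{kl} C.\ Kipnis, C.\ Landim, {\em Scaling limits of
    interacting particle systems}. Springer-Verlag, Berlin, 1999.

\bibitem{mmm} D.\ Marahrens, A.\ Menegaki, C.\ Mouhot, {\em A
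    consistency-stability approach to scaling limits of zero-range
    processes}. arXiv:2412.16714.

\bibitem{n} K.\ Nagy, {\em Symmetric random walk in random environment
    in one dimension}. Period. Math. Hungar. {\bf 45}, 101--120
  (2002).

\bibitem{sv1} A.\ B.\ Simas, F.\ J.\ Valentim, {\em $W$-Sobolev
    spaces: theory, homogenization and applications}.
  arXiv:0911.4177.

\bibitem{sv2} A.\ B.\ Simas, F.\ J.\ Valentim, {\em Homogenization of
    generalized second-order elliptic difference operators}.
  arXiv:1508.03414.

\bibitem{v} F.\ J.\ Valentim, {\em Hydrodynamic limit of a
    $d$-dimensional exclusion process with conductances}. Ann. Inst.
  H. Poincar\'e Probab. Stat. {\bf 48}, 188--211 (2012).

\bibitem{var} S.\ R.\ S.\ Varadhan, {\em Scaling limits for
    interacting diffusions}. Comm. Math. Phys. {\bf 135}, 313--353
  (1991).

\end{thebibliography}
\end{document}
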